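\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks]{hyperref}

\newcommand{\G}{\ensuremath{\Gamma}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[On classical parameters $(d,2,1,2^d-2)$]
{On $\mu$-graphs of distance-regular graphs with classical parameters $(d,2,1,2^d-2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E30}
\keywords{distance-regular graphs, classical parameters, balanced set condition}

\begin{abstract}
Gavrilyuk and Vidali recently ruled out distance-regular graphs
with classical parameters $(d,2,1,2^d-2)$ for $d\ge 9$.
We give a short proof which works for all $d\ge 3$.
By computing one norm and one trace,
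we show that the $\mu$-graphs of such a graph would be regular
of valency $2+2/(2^d-2)$, which is not an integer.
\end{abstract}

\maketitle

\section{Introduction}

Deciding which classical parameters $(d,b,\alpha,\beta)$ belong to a graph
is a central part of the classification problem
for distance-regular graphs of large diameter~\cite{BCN,DKT}.
For $b=2$ and $\alpha=1$, the standard examples are the binary bilinear forms graphs.
Metsch~\cite{Metsch} proved that there are no others when $\beta$ is large in terms of $d$,
and Gavrilyuk and Koolen~\cite{GK19} did the same for $\beta=2^d-1$.

The next smaller value, $\beta=2^d-2$,
was studied by Gavrilyuk and Vidali~\cite[Theorem~5.9]{GV},
who proved nonexistence for $d\ge 9$.
They first find the spectrum of the local graphs,
using the Terwilliger polynomial and a theorem on algebraic integers.
They then construct large cliques to identify the local graphs up to isomorphism,
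determine the geodetic closures of pairs of vertices at distance $2$,
and count these closures to reach a contradiction.
The case $d=3$ was treated earlier by Belousov and Makhnev~\cite{BM}.

We prove nonexistence for all $d\ge 3$ (Theorem~\ref{thm:main}) by a direct argument.
Fix a vertex $x$.
We write down an integral matrix $Z$ with rows indexed by $\G_2(x)$ and columns by $\G(x)$,
and compute $\|Zv\|^2$ for the non-principal eigenvectors $v$ of the local graph $\G(x)$.
This one formula is used twice.
Its nonnegativity, together with a trace, leaves three possible eigenvalues.
At these eigenvalues the formula vanishes, so the rows of $Z$ are constant.
A single entry of $Z$ then gives the valency of a \emph{$\mu$-graph},
i.e., of the subgraph induced on the common neighbours of two vertices at distance $2$,
and this valency is not an integer.
Besides the standard formulas for classical parameters,
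we use only the two general theorems recalled in Section~\ref{sec:prelim}.
The structure of the local graphs is never needed.

Several ingredients have earlier sources.
The formulas of Lemma~\ref{lem:gram} are special cases of those in~\cite[\S4]{GK15},
and the way we derive them goes back to Terwilliger~\cite[Lemma~2.9]{Kite}.
The inequality $\|Zv\|^2\ge 0$ is a variant of his polynomial inequality~\cite[Theorem~4.2]{GK15},
with one vector in place of a Gram determinant.
The local eigenvalues in Proposition~\ref{prop:spec} were found in~\cite{GV}.
We prove all of these below.
Gavrilyuk and Vidali also report an unpublished AI-generated proof for $d\ge 3$,
which passes from the local spectrum to the $1$-thin property.
We have not seen that proof.
The equation $Zv=0$ is closely related to $1$-thinness, so the two arguments may overlap,
but ours requires no theory of modules for the Terwilliger algebra.

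\section{Local eigenvalues and balanced sets in distance-regular graphs}\label{sec:prelim}

Our notation is that of~\cite{BCN}.
Throughout, $\G$ is a distance-regular graph of diameter $d\ge 3$
with distance function $\partial$,
and $\G_i(x)$ is the set of vertices at distance $i$ from $x$, with $\G(x)=\G_1(x)$.
We write $\one$ and $J$ for the all-ones vector and matrix.
For a function $g$ on the vertices and a set $S$ of vertices, we put $g(S)=\sum_{z\in S}g(z)$.

\begin{theorem}\label{thm:bound} {\rm \cite[Theorem~4.4.3]{BCN}}
Let $\theta_d$ be the smallest eigenvalue of $\G$.
If a local graph $\G(x)$ has an eigenvector orthogonal to $\one$ with eigenvalue $\eta$,
then $\eta+1\le -b_1/(\theta_d+1)$.
\qed
\end{theorem}

The second result is Terwilliger's balanced set condition;
see also~\cite[Theorem~19.2]{Survey}.

\begin{theorem}\label{thm:bsc} {\rm \cite[Theorem~1.1]{T87}, \cite[Theorem~3.3]{T95}}
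Let $\G$ be $Q$-polynomial with respect to a primitive idempotent $E$
with dual eigenvalues $\theta_0^*,\dots,\theta_d^*$,
and let $g$ lie in the column space of $E$.
Then, for vertices $u,w$ at distance $h\ge 1$ and $0\le i,j\le d$,
\[
g\bigl(\G_i(u)\cap\G_j(w)\bigr)-g\bigl(\G_j(u)\cap\G_i(w)\bigr)
=p^h_{ij}\,\frac{\theta_i^*-\theta_j^*}{\theta_0^*-\theta_h^*}\,\bigl(g(u)-g(w)\bigr).
\]
\qed
\end{theorem}

Classical parameters $(d,2,1,\beta)$ mean that
\[
b_i=(2^d-2^i)(\beta+1-2^i),\qquad c_i=2^{i-1}(2^i-1)\qquad(0\le i\le d).
\]
By~\cite[Corollary~8.4.2]{BCN}, a graph with these parameters has smallest eigenvalue $\theta_d=1-2^d$,
and it is $Q$-polynomial with respect to an idempotent $E$
with entries $E_{uw}=\xi+\zeta\,2^{-\partial(u,w)}$ for some constants $\xi$ and $\zeta\ne 0$.
Thus $(\theta_1^*-\theta_{h+1}^*)/(\theta_0^*-\theta_h^*)=1/2$,
and Theorem~\ref{thm:bsc} gives, for $\partial(u,w)=h\in\{1,2\}$,
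\begin{equation}\label{eq:bsc}
g\bigl(\G(u)\cap\G_{h+1}(w)\bigr)-g\bigl(\G(w)\cap\G_{h+1}(u)\bigr)
=\frac{b_h}{2}\bigl(g(u)-g(w)\bigr).
\end{equation}

\section{Local spectra for the classical parameters $(d,2,1,2^d-2)$}\label{sec:local}

\underline{From here on, $\G$ has classical parameters $(d,2,1,2^d-2)$.}
Put $t:=2^d-3\ge 5$. Then
\begin{gather*}
k=(t+1)(t+2),\qquad b_1=t(t+1),\qquad b_2=(t-1)(t-2),\\
a_1=2t+1,\qquad c_2=6,\qquad \theta_d=-t-2.
\end{gather*}

Fix a vertex $x$, and let $C$ be the adjacency matrix of $\G(x)$ plus the identity matrix.
Define $(0,1)$-matrices $M$ and $N$, with rows $z\in\G_2(x)$ and columns $y\in\G(x)$, by
\[
M_{zy}=1\iff\partial(z,y)=1,\qquad N_{zy}=1\iff\partial(z,y)=3.
\]
The row sums of $C$, $M$ and $N$ are $2t+2$, $6$ and $b_2$, respectively.
As $C$ is symmetric, $\one^\perp$ has an orthonormal basis of eigenvectors of $C$.
In the next two lemmas, $v$ is such a vector and $Cv=sv$.
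Note that $s\le t$ by Theorem~\ref{thm:bound}.

\begin{lemma}\label{lem:gram}
We have $M^\top Nv=N^\top Mv=-b_2s\,v$, and
\[
M^\top Mv=\bigl(b_1+(2t-3)s-s^2\bigr)v,\qquad
N^\top Nv=\frac{b_2}{2}\,s(s-2)\,v.
\]
\end{lemma}

\begin{proof}
For $y,y'\in\G(x)$, the set $\G(y)\cap\G_3(y')$ lies in $\G_2(x)$.
It has $b_2$ elements if $\partial(y,y')=2$, and is empty otherwise.
Hence $M^\top N=b_2(J-C)=N^\top M$, which gives the first claim.

Define a function $g$ on the vertices of $\G$ by
\[
g(z):=\sum_{y\in\G(x)}\bigl(2^{3-\partial(y,z)}-2\bigr)v_y.
\]
Since $v\perp\one$, it lies in the column space of $E$.
The coefficient of $v_y$ is $6,2,0,-1$ at distance $0,1,2,3$, respectively.
So $g(x)=0$, and the restrictions of $g$ to $\G(x)$ and $\G_2(x)$ are
\[
g_1=2(s+2)v\qquad\text{and}\qquad g_2=2Mv-Nv.
\]
Let $y\in\G(x)$ and $S:=\G(x)\cap\G_2(y)$.
Then $|S|=b_1$ and $g(S)=((J-C)g_1)_y=-s\,g(y)$.
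Thus \eqref{eq:bsc} with $(u,w)=(x,y)$ reads
\begin{equation}\label{eq:one}
-s\,g(y)-(M^\top g_2)_y=-\frac{b_1}{2}\,g(y).
\end{equation}

Next, take $w=y$ in \eqref{eq:bsc} and sum over $u\in S$.
The sets $\G(u)\cap\G_3(y)$ lie in $\G_2(x)\cap\G_3(y)$,
and they cover each vertex $z$ of this set $6$ times, since $\G(x)\cap\G(z)\subseteq S$.
The sets $\G(y)\cap\G_3(u)$ lie in $\G_2(x)\cap\G(y)$,
and they cover each vertex $z$ of this set $b_2$ times, since $\G(x)\cap\G_3(z)\subseteq S$.
Therefore
\begin{equation}\label{eq:two}
6(N^\top g_2)_y-b_2(M^\top g_2)_y=-\frac{b_2}{2}(s+b_1)\,g(y).
\end{equation}
As $y$ was arbitrary, \eqref{eq:one} and \eqref{eq:two} give
\[
M^\top(2Mv-Nv)=(b_1-2s)(s+2)v,\qquad
N^\top(2Mv-Nv)=-\frac{b_2}{2}\,s(s+2)v.
\]
Substituting the first claim and $b_1-b_2=4t-2$ yields the other two.
\end{proof}

We now introduce the matrix
\[
Z:=(t-2)MC+N(C+tI).
\]

\begin{lemma}\label{lem:norm}
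Let $f(s):=s(s+2)(s-t)$. Then
\[
\|Zv\|^2=\frac{t-2}{2}\,\bigl(t(t-1)-(t-3)s\bigr)\,f(s).
\]
\end{lemma}

\begin{proof}
We have $Zv=(t-2)s\,Mv+(s+t)Nv$. By Lemma~\ref{lem:gram},
\begin{align*}
\langle Mv,Zv\rangle
&=(t-2)s\bigl(t(t+1)+(2t-3)s-s^2-(t-1)(s+t)\bigr)=-(t-2)f(s),\\
\langle Nv,Zv\rangle
&=\frac{b_2}{2}\,s\bigl(-2(t-2)s+(s-2)(s+t)\bigr)=\frac{b_2}{2}\,f(s).
\end{align*}
Multiply the first line by $(t-2)s$ and the second by $s+t$, and add.
\end{proof}

\begin{proposition}\label{prop:spec}
Every eigenvalue of $C$ on $\one^\perp$ is $-2$, $0$ or $t$.
\end{proposition}

\begin{proof}
Let $s_1,\dots,s_{k-1}$ be these eigenvalues, and let $m$ of them be equal to $t$.
Since $s_i\le t$, we have $t(t-1)-(t-3)s_i\ge 2t>0$,
so $f(s_i)\ge 0$ by Lemma~\ref{lem:norm}.
Hence each $s_i\ne t$ satisfies $0\le -s_i(s_i+2)\le 1$.
The sum $\sigma$ of these $k-1-m$ numbers thus satisfies $0\le\sigma\le k-1-m$.

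Each diagonal entry of $C(C+2I)$ is $2t+4$, so taking the trace gives
\[
k(2t+4)=(2t+2)(2t+4)+m\,t(t+2)-\sigma,
\]
that is, $\sigma=(m-2t-2)\,t(t+2)$.
It follows that $m\ge 2t+2$, and so $\sigma\le t^2+t-1<t(t+2)$.
Being a nonnegative multiple of $t(t+2)$, the number $\sigma$ is zero.
Thus each $s_i\ne t$ is $-2$ or $0$.
\end{proof}

\section{Valency of the $\mu$-graphs}\label{sec:mu}

\begin{proposition}\label{prop:mu}
For each $z\in\G_2(x)$, the subgraph induced on $\G(x)\cap\G(z)$
is regular of valency $2+2/(t+1)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:norm} and Proposition~\ref{prop:spec},
$Z$ vanishes on $\one^\perp$, so each row of $Z$ is constant.
Each row has $k=(t+1)(t+2)$ entries and sum
\[
6(t-2)(2t+2)+b_2(3t+2)=(t-2)(t+2)(3t+5),
\]
so every entry of $Z$ equals $(t-2)(3t+5)/(t+1)$.

Let $y\in\G(x)\cap\G(z)$ have $\delta$ neighbours in $\G(x)\cap\G(z)$.
Then $(MC)_{zy}=\delta+1$.
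Neither $y$ nor any neighbour of $y$ is at distance $3$ from $z$,
so $N_{zy}=(NC)_{zy}=0$.
Hence $Z_{zy}=(t-2)(\delta+1)$, and $\delta+1=(3t+5)/(t+1)=3+2/(t+1)$.
\end{proof}

\begin{theorem}\label{thm:main}
For $d\ge 3$, no distance-regular graph has classical parameters $(d,2,1,2^d-2)$.
\end{theorem}

\begin{proof}
The $\mu$-graphs of such a graph are nonempty,
but the valency in Proposition~\ref{prop:mu} is not an integer, since $t+1=2^d-2\ge 6$.
\end{proof}

\begin{remark}
For $d\ge 9$, the analysis in~\cite[Propositions~5.5 and~5.6]{GV} shows that
a proportion $2/(t+1)$ of the $\mu$-graphs would be $K_{3,3}$ and the rest would be hexagons.
This gives $2+2/(t+1)$ as the average valency,
whereas Proposition~\ref{prop:mu} forces every valency to take this value.
\end{remark}

\section*{AI use statement}
This note was written by an AI system. No step of the proof relies on a computer calculation.

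\begin{thebibliography}{99}

\bibitem{BM}
I.~N. Belousov and A.~A. Makhnev,
\emph{Distance-regular graphs with intersection arrays $\{42,30,12;1,6,28\}$ and $\{60,45,8;1,12,50\}$ do not exist},
Sib. \`Elektron. Mat. Izv. \textbf{15} (2018), 1506--1512.

\bibitem{BCN}
A.~E. Brouwer, A.~M. Cohen and A.~Neumaier,
\emph{Distance-Regular Graphs}, Springer, Berlin, 1989.

\bibitem{DKT}
E.~R. van Dam, J.~H. Koolen and H.~Tanaka,
\emph{Distance-regular graphs}, Electron. J. Combin. (2016), Dynamic Survey DS22.

\bibitem{GK15}
A.~L. Gavrilyuk and J.~H. Koolen,
\emph{The Terwilliger polynomial of a $Q$-polynomial distance-regular graph and its application to pseudo-partition graphs},
Linear Algebra Appl. \textbf{466} (2015), 117--140.

\bibitem{GK19}
A.~L. Gavrilyuk and J.~H. Koolen,
\emph{A characterization of the graphs of bilinear $(d\times d)$-forms over $\mathbb{F}_2$},
Combinatorica \textbf{39} (2019), 289--321.

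\bibitem{GV}
A.~L. Gavrilyuk and J.~Vidali,
\emph{On local spectra of classical distance-regular graphs with $b=2$},
arXiv:2611.02986 (2026).

\bibitem{Metsch}
K.~Metsch,
\emph{On a characterization of bilinear forms graphs},
European J. Combin. \textbf{20} (1999), 293--306.

\bibitem{T87}
P.~Terwilliger,
\emph{A characterization of $P$- and $Q$-polynomial association schemes},
J. Combin. Theory Ser. A \textbf{45} (1987), 8--26.

\bibitem{T95}
P.~Terwilliger,
\emph{A new inequality for distance-regular graphs},
Discrete Math. \textbf{137} (1995), 319--332.

\bibitem{Kite}
P.~Terwilliger,
\emph{Kite-free distance-regular graphs},
European J. Combin. \textbf{16} (1995), 405--414.

\bibitem{Survey}
P.~Terwilliger,
\emph{Distance-regular graphs, the subconstituent algebra, and the $Q$-polynomial property},
arXiv:2207.07747 (2022).

\end{thebibliography}

\end{document}
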